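\documentclass{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\def\uhr{\upharpoonright}

\title{There is no Turing chain inside a 2-random $K$-degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2010]{Primary 03D32; Secondary 03D28, 03D30, 68Q30}
\keywords{algorithmic randomness, Kolmogorov complexity, $K$-degree, $C$-degree, Turing degree}

\begin{document}

\begin{abstract}
Barmpalias asked whether there are 2-random reals $x<_T z$ whose initial
segments have the same prefix-free complexity, up to a constant. We show that
there are none. In fact, if a 2-random real $z$ computes a real $x\geq_K z$,
then $x$ computes $z$. Liu recently raised the $K$-degree of random reals by
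computable invertible maps, and our result shows that on 2-random reals the
invertibility is forced. We also prove the following.
(a) Two $K$-comparable 2-random reals have Turing equivalent jumps, and every
real has only countably many 2-random reals $K$-below it.
(b) The $C$-degree of a 1-random real is contained in a single Turing degree.
\end{abstract}

\maketitle

\section{Introduction}

Let $K(\sigma)$ and $C(\sigma)$ be the prefix-free and the plain Kolmogorov
complexity of a binary string $\sigma$. A real $x\in 2^\omega$ is
\emph{1-random} if it is Martin-L\"of random, and \emph{2-random} if it is
Martin-L\"of random relative to $\emptyset'$. Both notions can be read off the
complexity of initial segments. For instance, $x$ is 2-random if and only if
\begin{equation}\label{eq:tworandom}
 C(x\uhr n)\geq n-O(1)\quad\text{for infinitely many }n
\end{equation}
\cite{Miller04,NST05}, and also if and only if $K(x\uhr n)\geq n+K(n)-O(1)$ for
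infinitely many $n$ \cite{Miller09}. We refer to \cite{DH10} for background.

Following Downey, Hirschfeldt and LaForte \cite{DHL04}, write
\[
 z\leq_K x\quad\Longleftrightarrow\quad K(z\uhr n)\leq K(x\uhr n)+O(1),
\]
and define $\leq_C$ in the same way. The classes of the induced equivalence
relations $\equiv_K$ and $\equiv_C$ are the \emph{$K$-degrees} and the
\emph{$C$-degrees}. By the characterizations above, 2-randomness passes upward
under both reducibilities. So does 1-randomness \cite{MY08}.

These reducibilities compare two sequences of numbers, and provide no procedure
for obtaining one real from the other. It is natural to ask how much they say
about Turing degrees. For stronger reducibilities a good deal is known. The
condition $K(z\uhr n\mid x\uhr n)=O(1)$ implies $z\leq_T x$ \cite{DHL04}, and a
1-random real that is computed from $x$ with use $n+O(1)$ also computes $x$
\cite{LB07}. For $\leq_K$, Miller \cite{Miller09} showed that the cone above a
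2-random real is countable. On the other hand, Merkle and Stephan \cite{MS07}
showed that the $K$-degree of a 2-random real is never contained in its Turing
degree. Only recently did Liu \cite{Liu26} find comparable distinct 2-random
$K$-degrees. He proved that every 1-random $z$ has a strict $K$-upper bound in
its own truth-table degree.

In connection with a problem of Levin on chains of random Turing degrees,
Barmpalias \cite[Problem~1.4(2)]{Problems26} asked whether there are 2-random
reals $x<_T z$ such that
\[
 |K(x\uhr n)-K(z\uhr n)|=O(1).
\]
We answer this question in the negative.

\begin{theorem}\label{th:chain}
There are no 2-random reals $x<_T z$ with $x\equiv_K z$.
\end{theorem}

Thus the Turing degrees that meet a 2-random $K$-degree form an antichain. Only
one of the two inequalities is needed, and it may be stated for either
complexity.

\begin{theorem}\label{th:invert}
Let $z$ be 2-random and let $x\leq_T z$. If $z\leq_K x$ or $z\leq_C x$, then
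$z\leq_T x$.
\end{theorem}

Liu's maps are invertible by design. Theorem \ref{th:invert} says that a
computation which raises the $K$-degree of a 2-random real can always be undone.
It is not enough that the computation preserves randomness, as the one-way
functions of Barmpalias and Zhang \cite{BZ24} show.

Without the assumption $x\leq_T z$, we get equivalence one jump higher.

\begin{theorem}\label{th:jump}
Let $z$ be 2-random. If $z\leq_K x$ or $z\leq_C x$, then
$z\oplus\emptyset'\equiv_T x\oplus\emptyset'$ and $z'\equiv_T x'$. In
particular, every real has only countably many 2-random reals below it, in
either ordering.
\end{theorem}

The reduction $x\leq_T z\oplus\emptyset'$ comes from Miller's work on upper
cones \cite{Miller09}. The new part is $z\leq_T x\oplus\emptyset'$. By the result
of Merkle and Stephan, the oracle $\emptyset'$ cannot be removed, even when
$x\equiv_K z$. For $C$-equivalence it can be removed, and 1-randomness suffices.

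\begin{theorem}\label{th:C}
If $x$ is 1-random and $x\equiv_C z$, then $x\equiv_T z$.
\end{theorem}

We do not know whether Theorem \ref{th:chain} holds for 1-random reals.

\medskip
\noindent\textbf{Intuition.}
Our argument resembles the mechanism of \cite{Liu26}, which has two parts. A map
does not lower complexity if each output prefix has boundedly many pre-images of
the same length. The opposite inequality fails at the \emph{rooted} blocks, where
a single prefix corresponds to a large number of strings. Rooted blocks are rare,
but a random real cannot avoid them.

Our setting is the reverse. We are given the inequality $z\leq_K x$, and we
want a bound on the number of pre-images. No map is given, so we choose the
rooted prefixes ourselves. We make them so rare that two of them seldom compete
for the same pre-image, and we use so many lengths that one of them is met all
the same. A rooted prefix $\rho$ then inherits the descriptions of its
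pre-images. Hence only boundedly many of those can be as simple as $\rho$, and
this confines $z\uhr m$ to a list of bounded size.

\medskip
\noindent\textbf{Organization.}
Section \ref{sec:framework} collects three basic observations. Section
\ref{sec:construct} chooses the rooted prefixes, states two propositions, and
derives Theorems \ref{th:chain}, \ref{th:invert} and \ref{th:jump} from them. The
propositions are proved in Sections \ref{sec:lists} and \ref{sec:tree}. Section
\ref{sec:C} proves Theorem \ref{th:C}.

\medskip
\noindent\textbf{Notation.}
We write $\sigma\preceq\tau$ if $\sigma$ is a prefix of $\tau$. The set of reals
extending $\sigma$ is $[\sigma]$, and $[S]=\bigcup_{\sigma\in S}[\sigma]$. The
uniform measure is $\mu$. A \emph{tree} is a set of strings closed under
prefixes. It has \emph{bounded width} if the number of its strings of length $n$
is bounded independently of $n$. Subscripts on $O(1)$ indicate what the constant
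may depend on.

\section{Proof of main results}

We use two standard tools, relative to any oracle $A$ (see \cite{DH10}). The
\emph{coding theorem} says that if $f\geq0$ is lower semicomputable in $A$ and
$\sum_\sigma f(\sigma)<\infty$, then $f(\sigma)\leq O_f(1)\,2^{-K^A(\sigma)}$. A
\emph{Solovay test} relative to $A$ is a uniformly $\Sigma^0_1(A)$ sequence of
sets $V_i$ with $\sum_i\mu(V_i)<\infty$. A real that is 1-random relative to $A$
lies in only finitely many sets of such a test.

\subsection{Framework and observation}\label{sec:framework}

Throughout, $Q$ is either $K$ or $C$. Given a constant $c\in\omega$ and a string
$\tau$, let
\[
 D_\tau=\{w\in2^\omega: Q(w\uhr n)\leq Q(\tau\uhr n)+c\text{ for all }n\leq|\tau|\}.
\]
This is a union of cylinders of length $|\tau|$, and $\emptyset'$ can list these
cylinders uniformly in $\tau$. If $\tau\preceq\tau'$ then
$D_{\tau'}\subseteq D_\tau$. We have $z\leq_Q x$ exactly when
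$z\in\bigcap_n D_{x\uhr n}$ for some $c$.

The three claims below are forms of well-known facts. The first is how we obtain
Turing reductions. It goes back to \cite{Loveland69,Chaitin76}.

\begin{claim}\label{cl:tree}
Every path of an $A$-c.e.\ tree $T$ of bounded width is computable from $A$.
\end{claim}

\begin{proof}
Let $k=\limsup_n|T\cap2^n|$, and choose $n_0$ such that $|T\cap 2^n|\leq k$ for
$n\geq n_0$. Once $k$ strings of a length $n\geq n_0$ have been enumerated, that
level of $T$ is known completely. This happens for infinitely many $n$. So the
paths of $T$ form a finite $\Pi^0_1(A)$ class, and each member of such a class is
computable from $A$.
\end{proof}

The second claim counts pre-images. Think of $q(\sigma,\rho)$ as the fraction of
$\sigma$ that is sent to $\rho$.

\begin{claim}\label{cl:preimage}
Let $q(\sigma,\rho)\geq0$ be a lower semicomputable function of two strings, with
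$\sum_\rho q(\sigma,\rho)\leq1$ for every $\sigma$. For every $c$ there is $k_0$
such that, for all $\rho$,
\begin{equation}\label{eq:preimage}
 \sum_{\sigma:\ Q(\sigma)\leq Q(\rho)+c} q(\sigma,\rho)\leq k_0.
\end{equation}
\end{claim}

\begin{proof}
Let $Q=K$. The function $f(\rho)=\sum_\sigma q(\sigma,\rho)2^{-K(\sigma)}$ is
lower semicomputable and has sum at most $1$. The left side of
(\ref{eq:preimage}) is at most $2^{K(\rho)+c}f(\rho)$, which is bounded by the
coding theorem.

Let $Q=C$. For $l,j\in\omega$, consider the strings $\rho$ with
$\sum_{C(\sigma)<l+j}q(\sigma,\rho)>2^j$. They form a uniformly c.e.\ set with
fewer than $2^l$ members. Each member is described by a self-delimiting code for
$j$ followed by an index of exactly $l$ bits, so it has
$C(\rho)\leq l+O_q(\log(j+2))$. Now suppose that the left side of
(\ref{eq:preimage}) exceeds $2^j$. Then $l:=C(\rho)+c+1-j$ is positive, and
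$\rho$ belongs to the set for $l,j$. Hence $j\leq c+1+O_q(\log(j+2))$, which
bounds $j$.
\end{proof}

The third claim is Martin-L\"of's device of storing a string in a length
\cite{ML71}. Let $\#\tau$ be the integer with binary expansion $1\tau$, and put
\[
 n(\tau)=|\tau|+\#\tau,\qquad h(l)=l+2^{l+1}.
\]
The map $\tau\mapsto n(\tau)$ is injective, and $n(\tau)\leq h(|\tau|)$.

\begin{claim}\label{cl:length}
Let $\tau\preceq\tau'$ and $|\tau'|\geq n(\tau)$. Then:
\begin{enumerate}
\item $C(\tau'\uhr n(\tau))\leq\#\tau+O(1)$;
\item every $w\in D_{\tau'}$ satisfies
$K(w\uhr n(\tau))\leq n(\tau)+K(|\tau|)+O_c(1)$.
\end{enumerate}
\end{claim}

\begin{proof}
Write $\tau'\uhr n(\tau)=\tau\beta$. The length of $\beta$ is $\#\tau$, which
determines $\tau$. This gives (1), and also
$K(\tau\beta)\leq\#\tau+K(\tau)+O(1)$. For $w\in D_{\tau'}$ it follows that
\[
 K(w\uhr n(\tau))\leq\#\tau+K(\tau)+O_c(1).
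\]
This is immediate when $Q=K$. When $Q=C$, use (1) and the fact that
$C(\sigma)\leq l$ implies $K(\sigma)\leq l+K(l)+O(1)$. Since
$K(\tau)\leq|\tau|+K(|\tau|)+O(1)$, we obtain (2).
\end{proof}

\subsection{Construction of $q$}\label{sec:construct}

We define one function $q$ to which Claim \ref{cl:preimage} will be applied. It
does not depend on $Q$ or $c$. For $m\in\omega$ put
\[
 M=M_m=2^{3m+3},\qquad \delta=\delta_m=2^m/M=2^{-2m-3}.
\]
Split the positive integers into consecutive intervals $I_{m,j}$, for
$m\in\omega$ and $0\leq j\leq M_m$, in the lexicographic order of $(m,j)$, with
$|I_{m,j}|=M_m^4$. Every member of $I_{m,j}$ exceeds $m$. Let $l_m$ be the
largest member of $I_{m,M_m}$, and let
\[
 g(m)=h(l_m).
\]
The function $g$ is computable and increasing, and $g(m)>m$.

\medskip
\noindent\textbf{The candidate pairs.}
Fix $m$. For $\tau\in2^{l_m}$ let
\[
 R_\tau=\{w\in2^\omega:K(w\uhr n(\tau))\leq n(\tau)+m\}.
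\]
Let $R_\tau[s]$ be the same set defined with the stage $s$ approximation to $K$.
These clopen sets increase with $s$ and eventually equal $R_\tau$. The lengths
$n(\tau)$ are distinct, so Kraft's inequality gives
\begin{equation}\label{eq:total}
 \sum_{\tau\in2^{l_m}}\mu(R_\tau)\leq2^m=M\delta.
\end{equation}

For each $j\leq M$, wait for the first stage $s$ at which
$\sum_\tau\mu(R_\tau[s])\geq j\delta$. If it arrives, carry out \emph{round $j$}
as described below. The round defines $q(\sigma,\rho)$ for
$|\sigma|=|\rho|\in I_{m,j}$. All values of $q$ that are never defined in this
way are $0$.

Let $P$ be the set of pairs $(w,\tau)\in 2^\omega\times2^{l_m}$ such that
$w\in R_\tau[s]$ and $w$ lies in at most $M$ of the sets $R_{\tau'}[s]$,
$\tau'\in2^{l_m}$. We measure sets of pairs by the product $\bar\mu$ of $\mu$ and
counting measure. Thus $\bar\mu(P)\leq2^m$. For $n\in I_{m,j}$ and
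$\sigma,\rho\in2^n$, put
\begin{align*}
 v(\sigma,\rho)&=2^n\,\bar\mu\{(w,\tau)\in P:\sigma\preceq w,\ \rho\preceq\tau\},\\
 u(\sigma,\rho)&=\min\{1,Mv(\sigma,\rho)\}.
\end{align*}
Each $w$ occurs in at most $M$ pairs of $P$. Hence
$\sum_\rho v(\sigma,\rho)\leq M$, and
\begin{equation}\label{eq:rows}
 \sum_{\rho\in2^n}u(\sigma,\rho)\leq M^2 .
\end{equation}

\medskip
\noindent\textbf{The rooted prefixes.}
Let $S$ be a set of strings with lengths in $I_{m,j}$. Its members are called
\emph{rooted}. A string $\sigma$ of length $n\in I_{m,j}$ is \emph{crowded} if
\[
 \sum_{\rho\in S\cap2^n}u(\sigma,\rho)>2 .
\]
A pair $(w,\tau)\in P$ is \emph{lost} if $\tau$ has no rooted prefix, or if
$w\uhr n$ is crowded, where $n$ is the length of the shortest rooted prefix of
$\tau$.

\begin{claim}\label{cl:rooted}
There is a choice of $S$ for which the lost pairs have $\bar\mu$-measure at most
$2\delta$.
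\end{claim}

\begin{proof}
Put each string with length in $I_{m,j}$ into $S$ independently with probability
$M^{-3}$. Fix $(w,\tau)\in P$. The probability that $\tau$ has no rooted prefix
is
\[
 (1-M^{-3})^{M^4}\leq e^{-M}\leq1/M .
\]
Now condition on the event that $\tau\uhr n$ is the shortest rooted prefix of
$\tau$. This event is independent of the choices for the other strings of length
$n$. By (\ref{eq:rows}), the sum of $u(w\uhr n,\rho)$ over the rooted
$\rho\in 2^n$ other than $\tau\uhr n$ has conditional expectation at most $1/M$.
Since $u\leq1$, this sum must exceed $1$ for $w\uhr n$ to be crowded. By Markov's
inequality, that has conditional probability at most $1/M$.

So each pair is lost with probability at most $2/M$. The expected measure of the
lost pairs is therefore at most $2^m\cdot2/M=2\delta$.
\end{proof}

There are finitely many choices of $S$, and for each of them the measure of the
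lost pairs is a rational number that we can compute. Take the first $S$ that
satisfies Claim \ref{cl:rooted}, and finish the round by setting
\[
 q(\sigma,\rho)=
 \begin{cases}
 u(\sigma,\rho)/2&\text{if $\rho$ is rooted and $\sigma$ is not crowded,}\\
 0&\text{otherwise.}
 \end{cases}
\]
Different rounds use different lengths. Hence $q$ is lower semicomputable, and
$\sum_\rho q(\sigma,\rho)\leq1$ for every $\sigma$.

\medskip
The construction yields the following two propositions. In the first, the size
$k$ of the lists does not depend on $m$.

\begin{proposition}\label{prop:lists}
For every $c$ there is $k$ such that the following holds for all sufficiently
large $m$. One can assign to each $\tau\in2^{g(m)}$ a set
$L_m(\tau)\subseteq2^m$ of at most $k$ strings, so that
\[
 E_m:=\bigcup_{\tau\in2^{g(m)}}\big(D_\tau\setminus[L_m(\tau)]\big)
\]
has measure at most $4^{-m}$.
\end{proposition}

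There are finitely many possible assignments for each $m$, and $\emptyset'$ can
compute $\mu(E_m)$ for each of them. So we may assume that $L_m$ and the clopen
set $E_m$ are computable from $\emptyset'$, uniformly for large $m$.

\begin{proposition}\label{prop:tree}
Let $z$ be 2-random, and suppose that $x\leq_T z$ and $z\leq_Q x$. Then $z$ is a
path of an $x$-c.e.\ tree of bounded width.
\end{proposition}

We first deduce three of the theorems.

\begin{proof}[Proof of Theorems \ref{th:chain} and \ref{th:invert} assuming
Proposition \ref{prop:tree}]
Theorem \ref{th:invert} follows from Proposition \ref{prop:tree} and Claim
\ref{cl:tree}. Theorem \ref{th:chain} is a special case of it.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:jump} assuming Proposition
\ref{prop:lists}]
Fix $c$ with $z\in\bigcap_nD_{x\uhr n}$. The sets $E_m$ form a Solovay test
relative to $\emptyset'$. So there is $m_0$ such that
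\[
 z\uhr m\in L_m(x\uhr g(m))\quad\text{for all }m\geq m_0 .
\]
The strings $\sigma$ such that $\sigma\uhr m\in L_m(x\uhr g(m))$ whenever
$m_0\leq m\leq|\sigma|$ form a tree of bounded width. This tree is computable
from $x\oplus\emptyset'$ and has $z$ as a path. By Claim \ref{cl:tree},
$z\leq_T x\oplus\emptyset'$.

For the other reduction we follow Miller \cite{Miller09}. Let
\[
 f(m)=\sum_{\tau\in2^m}2^{\,n(\tau)-K(z\uhr n(\tau))}.
\]
The ample excess lemma \cite{MY08} states that
$\sum_n2^{n-K(z\uhr n)}<\infty$ for 1-random $z$. By the coding theorem,
$f(m)\leq O_z(1)2^{-K^z(m)}$. A 2-random $z$ satisfies
$K(m)\leq K^z(m)+O_z(1)$ for infinitely many $m$ \cite{Miller09}, so
$f(m)\leq O_z(1)2^{-K(m)}$ for infinitely many $m$.

Let $Y$ be the class of all $y$ with $z\in\bigcap_nD_{y\uhr n}$. By Claim
\ref{cl:length}(2), each $\tau\in2^m$ that is a prefix of a member of $Y$
contributes at least $2^{-K(m)-O_c(1)}$ to $f(m)$. Hence $Y$ is finite. It is a
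$\Pi^0_1(z\oplus\emptyset')$ class containing $x$, so
$x\leq_T z\oplus\emptyset'$.

Finally, $x$ is 2-random because $z\leq_Q x$, and every 2-random $y$ satisfies
$y'\equiv_T y\oplus\emptyset'$ \cite{Kautz91}. Thus $x'\equiv_T z'$. The last
assertion of the theorem holds because $x\oplus\emptyset'$ computes only
countably many reals.
\end{proof}

\subsection{Proof of Proposition \ref{prop:lists}}\label{sec:lists}

Let $k_0\in\omega$ be given by Claim \ref{cl:preimage} for $q$ and $c$, and put
$k=2k_0$. Since $K(l_m)=O(\log m)$, Claim \ref{cl:length}(2) shows that for all
sufficiently large $m$,
\begin{equation}\label{eq:candidate}
 D_{\tau'}\subseteq R_{\tau'\uhr l_m}\quad\text{for every }\tau'\in2^{g(m)} .
\end{equation}
Fix such an $m$. Round $0$ is always carried out. Let $j$ be the largest number
of a round that is carried out for $m$, and let $s,P,v,u,S$ belong to that round.
By (\ref{eq:total}) and the choice of $j$,
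\begin{equation}\label{eq:late}
 \sum_{\tau\in 2^{l_m}}\mu(R_\tau\setminus R_\tau[s])\leq\delta .
\end{equation}

Let $S_0$ be the prefix-free set of minimal members of $S$. For $\rho\in S_0$ and
$\alpha\in2^m$, let $N(\alpha,\rho)$ be the set of strings
$\sigma\in2^{|\rho|}$ that extend $\alpha$, are not crowded, and satisfy
$Q(\sigma)\leq Q(\rho)+c$. Define
\[
 L(\rho)=\Big\{\alpha\in2^m:\sum_{\sigma\in N(\alpha,\rho)}v(\sigma,\rho)\geq1/M\Big\}.
\]
If $\alpha\in L(\rho)$, then $\sum_{\sigma\in N(\alpha,\rho)}u(\sigma,\rho)\geq1$.
Indeed, either one of the terms is $1$, or every term equals $Mv(\sigma,\rho)$.
So the strings in $N(\alpha,\rho)$ contribute at least $1/2$ to the left side of
(\ref{eq:preimage}). These sets are disjoint for different $\alpha$, and
therefore $|L(\rho)|\leq k$.

For $\tau'\in2^{g(m)}$, let $L_m(\tau')=L(\rho)$ if $\tau'$ has a prefix
$\rho\in S_0$, and let $L_m(\tau')=\emptyset$ otherwise.

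To estimate $\mu(E_m)$, let $w\in D_{\tau'}\setminus[L_m(\tau')]$ and put
$\tau=\tau'\uhr l_m$. By (\ref{eq:candidate}), $w\in R_\tau$. One of the
following cases holds.
\begin{enumerate}[(i)]
\item $w\notin R_\tau[s]$. By (\ref{eq:late}), the set of such $w$, for all
$\tau$ together, has measure at most $\delta$.
\item $w$ lies in more than $M$ of the sets $R_{\tau''}[s]$,
$\tau''\in 2^{l_m}$. By (\ref{eq:total}) and Markov's inequality, the set of such
$w$ has measure at most $\delta$.
\item $(w,\tau)$ is a lost pair of $P$. By Claim \ref{cl:rooted}, the set of such
$w$ has measure at most $2\delta$.
\item $(w,\tau)$ belongs to $P$ and is not lost. Then $\tau$ has a prefix
$\rho\in S_0$. For $\alpha=w\uhr m$ we have $w\uhr|\rho|\in N(\alpha,\rho)$ and
$\alpha\notin L(\rho)$. The set of such $w$ has measure at most
\[
 \sum_{\rho\in S_0}\ \sum_{\alpha\in 2^m\setminus L(\rho)}\
 \sum_{\sigma\in N(\alpha,\rho)}2^{-|\rho|}v(\sigma,\rho)
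 \leq\sum_{\rho\in S_0}2^{-|\rho|}\cdot\frac{2^m}{M}\leq\delta .
\]
\end{enumerate}
Hence $\mu(E_m)\leq5\delta\leq4^{-m}$. This proves Proposition \ref{prop:lists}.

\subsection{Proof of Proposition \ref{prop:tree}}\label{sec:tree}

Fix a Turing functional $\Phi$ with $\Phi^z=x$, and a constant $c$ with
$z\in\bigcap_nD_{x\uhr n}$. Take $k$, $L_m$ and $E_m$ from Proposition
\ref{prop:lists}. Recall that $x$ is 2-random, since $z\leq_Q x$.

The lists $L_m(x\uhr g(m))$ are computed with the help of $\emptyset'$. We remove
this oracle by enumerating the strings above which many inputs are sent close to
$x$. Let
\[
 U_\tau=\{w\in2^\omega:\Phi^w(i)\downarrow=\tau(i)\text{ for all }i<|\tau|\}.
\]
These sets are uniformly $\Sigma^0_1$. They decrease as $\tau$ is extended, and
they are disjoint for incomparable $\tau$. For a clopen set $A$ and a rational
$r$, the statement $\mu(A\cap U_\tau)>r$ is $\Sigma^0_1$, so $\emptyset'$ decides
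it. Define the finite measures
\[
 \nu_n(A)=2^n\mu(A\cap U_{x\uhr n}).
\]

\begin{lemma}[Little mass outside the lists]\label{lem:outside}
For all sufficiently large $m$ and all $n\geq g(m)$,
\[
 \nu_n\big(D_{x\uhr n}\setminus[L_m(x\uhr g(m))]\big)\leq2^{-m}.
\]
\end{lemma}

\begin{proof}
Let $V_m$ be the union of the cylinders $[\tau]$ with
$\mu(E_m\cap U_\tau)>2^{-m-|\tau|}$. The sets $U_\tau$ for the minimal such
$\tau$ are disjoint, so $\mu(V_m)\leq2^m\mu(E_m)\leq2^{-m}$. Thus the $V_m$ form
a Solovay test relative to $\emptyset'$. For large $m$ we have $x\notin V_m$,
which says that $\nu_n(E_m)\leq2^{-m}$ for all $n$. If $n\geq g(m)$, the set in
the statement is contained in $E_m$.
\end{proof}

The next lemma uses the fact that an input can violate the complexity inequality
for the first time only once.

\begin{lemma}[Little mass violates the inequality late]\label{lem:late}
Let $\varepsilon>0$ be rational. For all sufficiently large $m$ and all
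$n\geq m$,
\[
 \nu_n(D_{x\uhr m}\setminus D_{x\uhr n})\leq\varepsilon .
\]
\end{lemma}

\begin{proof}
Since the sets $D_{x\uhr m}$ decrease, it is enough to find one such $m$. Suppose
that there is none. Let $H_0$ consist of the empty string. For each $\rho\in H_i$,
put into $H_{i+1}$ the minimal extensions $\tau$ of $\rho$ for which
\[
 B_\tau:=U_\tau\cap(D_\rho\setminus D_\tau)
\]
has measure greater than $\varepsilon2^{-|\tau|}$. These extensions are proper.
The sets $H_i$ are prefix-free and uniformly computable from $\emptyset'$. By our
supposition, $x\in[H_i]$ for every $i$.

The sets $B_\tau$, for $\tau\in\bigcup_{i\geq1}H_i$, are pairwise disjoint. For
incomparable strings this holds because the sets $U_\tau$ are disjoint. If $\tau$
is a proper prefix of $\tau'$, then the predecessor $\rho'$ of $\tau'$ in the
construction satisfies $\rho'\succeq\tau$. Hence
$B_{\tau'}\subseteq D_{\rho'}\subseteq D_\tau$, while $B_\tau$ is disjoint from
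$D_\tau$.

It follows that $\sum_{i\geq1}\mu([H_i])\leq1/\varepsilon$. So $x$ fails a
Solovay test relative to $\emptyset'$, a contradiction.
\end{proof}

\begin{lemma}[The prefixes of $z$ are heavy]\label{lem:heavy}
There is a rational $\varepsilon>0$ such that, for every $m$, we have
$\nu_n([z\uhr m])>2\varepsilon$ for infinitely many $n$.
\end{lemma}

\begin{proof}
Let $b(\sigma)=\limsup_n\nu_n([\sigma]\cap D_{x\uhr n})$. It suffices to show
that $\inf_mb(z\uhr m)>0$.

First we show that $b(z\uhr m)>0$ for each fixed $m$. Put
$G_\tau=[z\uhr m]\cap D_\tau\cap U_\tau$. Let $V_i$ be the union of those
$G_\tau$ for which $\mu(G_\tau)\leq2^{-i-|\tau|}$. Since $G_\tau$ decreases as
$\tau$ is extended, the minimal such $\tau$ already give the whole union. So
$\mu(V_i)\leq2^{-i}$. The sets $V_i$ are uniformly $\Sigma^0_1(\emptyset')$, and
hence $z\notin V_i$ for some $i$. As $z\in G_{x\uhr n}$ for all $n$, this gives
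$b(z\uhr m)\geq2^{-i}$.

Next, suppose that $\sigma_1,\ldots,\sigma_r$ are pairwise incomparable and that
each $b(\sigma_i)$ is positive. Choose $m$ larger than their lengths, so large
that Lemma \ref{lem:outside} applies and $2^{-m}<\min_ib(\sigma_i)$. By that
lemma, each $\sigma_i$ has an extension in $L_m(x\uhr g(m))$. Therefore
$r\leq k$.

The strings obtained by changing the last bit of a nonempty prefix of $z$ are
pairwise incomparable. So $b$ vanishes on all but finitely many of them. Hence
$b(z\uhr(m+1))=b(z\uhr m)$ for all large $m$, and the infimum is positive.
\end{proof}

Take $\varepsilon$ from Lemma \ref{lem:heavy}. Choose $m_0$ such that
$2^{-m_0}\leq\varepsilon$ and Lemmas \ref{lem:outside} and \ref{lem:late} apply
to all $m\geq m_0$. Let $T$ consist of the prefixes of $z\uhr m_0$ together with
\[
 \{\sigma\succeq z\uhr m_0:\ \nu_n([\sigma])>2\varepsilon
 \text{ for some }n\geq g(|\sigma|)\}.
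\]
This set is $x$-c.e., and it is a tree because $g$ is increasing. By Lemma
\ref{lem:heavy}, $z$ is a path of $T$.

Let $m>m_0$, and let $\sigma\succeq z\uhr m_0$ be a string of length $m$ outside
$L_m(x\uhr g(m))$. We have $[\sigma]\subseteq[z\uhr m_0]\subseteq D_{x\uhr m_0}$.
So for every $n\geq g(m)$,
\[
 [\sigma]\subseteq\big(D_{x\uhr n}\setminus[L_m(x\uhr g(m))]\big)
 \cup\big(D_{x\uhr m_0}\setminus D_{x\uhr n}\big).
\]
By Lemmas \ref{lem:outside} and \ref{lem:late},
$\nu_n([\sigma])\leq2^{-m}+\varepsilon\leq2\varepsilon$. Thus $\sigma\notin T$.
We conclude that $|T\cap2^m|\leq k$ for all $m>m_0$. This proves Proposition
\ref{prop:tree}.

\subsection{Proof of Theorem \ref{th:C}}\label{sec:C}

Let $x$ be 1-random and $x\equiv_C z$. Then $z$ is also 1-random \cite{MY08}, so
by symmetry it suffices to prove $z\leq_T x$. Again we confine $z\uhr m$ to a
list of bounded size. With both inequalities available, and with plain
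complexity, the lists can be enumerated from $x$ directly.

For a constant $c$, let
\[
 W_\sigma=\{w\in2^\omega:C(w\uhr n(\sigma))\leq\#\sigma+c\}.
\]
These sets are uniformly $\Sigma^0_1$, and $W_\sigma$ is a union of cylinders of
length $h(|\sigma|)$. By counting descriptions,
$\mu(W_\sigma)\leq a2^{-|\sigma|}$, where $a=2^{c+1}$. By Claim
\ref{cl:length}(1) and $x\equiv_C z$, we can fix $c$ so that
\begin{equation}\label{eq:both}
 z\in W_{x\uhr l}\quad\text{and}\quad x\in W_{z\uhr l}\quad\text{for all }l .
\end{equation}

For $|\sigma|\leq|\tau|$ define
\[
 A(\sigma,\tau)=\bigcup\{W_\rho:\ \rho\succeq\sigma,\ |\rho|=h(|\tau|),\
 [\rho]\subseteq W_\tau\}.
\]
This set can be enumerated, uniformly, as a union of cylinders of length
$h(h(|\tau|))$. Taking $\rho=z\uhr h(l)$ and using (\ref{eq:both}), we get
\begin{equation}\label{eq:member}
 x\in A(z\uhr m,x\uhr l)\quad\text{for all }l\geq m .
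\end{equation}
For $m\leq|\tau|$ we also have
\[
 \sum_{\sigma\in2^m}\mu(A(\sigma,\tau))\leq a\,\mu(W_\tau)\leq a^22^{-|\tau|}.
\]
Say that $\sigma$ is \emph{large at $\tau$} if
$\mu(A(\sigma,\tau))>2^{-|\tau|}/16$. Then at most $16a^2$ strings of length $m$
are large at $\tau$.

Let $A^-(\sigma,\tau)$ be obtained by enumerating the cylinders of
$A(\sigma,\tau)$ one at a time, and stopping before the measure exceeds
$2^{-|\tau|}/16$. If $\sigma$ is not large at $\tau$, then
$A^-(\sigma,\tau)=A(\sigma,\tau)$.

Fix $m\geq1$. Let $r_0=m$ and $r_{t+1}=h(h(r_t))$. For $\sigma\in2^m$ and
$t<2m$, consider the event
\[
 F_t(\sigma)=\{y\in2^\omega:y\in A^-(\sigma,y\uhr r_t)\}.
\]
It depends only on $y\uhr r_{t+1}$, and its conditional probability given
$y\uhr r_t$ is at most $1/16$. So for fixed $\sigma$, any $m$ of these events
occur together with probability at most $16^{-m}$. Let $V_m$ be the set of $y$
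that lie in at least $m$ of the sets $F_0(\sigma),\ldots,F_{2m-1}(\sigma)$, for
some $\sigma\in2^m$. Then
\[
 \mu(V_m)\leq2^m\binom{2m}{m}16^{-m}\leq2^{-m}.
\]
The sets $V_m$ are uniformly $\Sigma^0_1$. Hence there is $m_0\geq 1$ such that
$x\notin V_m$ for all $m\geq m_0$.

Now let
\[
 J_m=\{\sigma\in2^m:x\in A(\sigma,x\uhr r_t)\text{ for all }t<2m\},
\]
where the $r_t$ are the numbers defined above for this $m$. The sets $J_m$ are
uniformly $x$-c.e., and $z\uhr m\in J_m$ by (\ref{eq:member}).

Let $m\geq m_0$ and $\sigma\in J_m$. Whenever $\sigma$ is not large at
$x\uhr r_t$, we have $x\in F_t(\sigma)$. Since $x\notin V_m$, the string $\sigma$
is large at $x\uhr r_t$ for more than $m$ values of $t<2m$. Counting the pairs
$(\sigma,t)$ gives
\[
 m\,|J_m|\leq2m\cdot16a^2,\qquad\text{that is,}\qquad|J_m|\leq32a^2 .
\]
The strings $\sigma$ such that $\sigma\uhr m\in J_m$ whenever
$m_0\leq m\leq|\sigma|$ therefore form an $x$-c.e.\ tree of bounded width, with
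$z$ as a path. By Claim \ref{cl:tree}, $z\leq_T x$. This proves Theorem
\ref{th:C}.

\end{document}
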